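\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\coll}{\mathrm{Coll}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Parallelograms in Polish groups\footnote{2020 AMS subject classification 03E15, 03E25, 03E35, 22A05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given any family of Polish groups, we build a model of ZF+DC in which each of them has a countable coloring without monochromatic parallelograms, and we determine exactly which Polish groups are countable unions of thin sets there. They are the groups obtained locally from the family by injective homomorphisms and finitely many extensions, and ZF+DC proves that none of these can be avoided. As one consequence, the infinite symmetric group is separated from the unitary group, which solves a problem of Zapletal.
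\end{abstract}

\section{Introduction}

One of the aims of geometric set theory \cite{lz} is to compare, in ZF+DC, statements asserting that various Borel hypergraphs are countably chromatic. Zapletal \cite{z:trans} proposed to use such statements to tell Polish groups apart. Call a quadruple $\langle g_0,g_1,g_2,g_3\rangle$ in a group $G$ a \emph{parallelogram} if $g_0g_1^{-1}g_2g_3^{-1}=1$, and let $\Delta(G)$ be the hypergraph of all four-element sets which form a parallelogram in some order. Zapletal proved that if $G$ is a $K_\gs$ Polish group, then a countable coloring of $\Delta(G)$ does not yield one of $\Delta(S_\infty)$. He left open how to separate other pairs of groups, and named $S_\infty$ and the unitary group as a test case. His proof rests on compactness, while the related results of \cite{z:redundant, z:krull} rest on real algebraic geometry. In this paper we treat all Polish groups at once.

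The answer is cleanest in terms of thin sets. A set $A\subset G$ is \emph{thin} if $A\cap uA$ is finite for every $u\neq 1$; see \cite{protasov} for a survey. The group is \emph{$\gs$-thin} if it is a countable union of thin sets. If $A$ contains no hyperedge of $\Delta(G)$ then $|A\cap uA|\leq 3$ for all $u\neq 1$, because $\langle ux,x,y,uy\rangle$ is always a parallelogram. Thus $G$ is $\gs$-thin whenever $\Delta(G)$ is countably chromatic. In ZFC, an argument going back to Erd\H os and Kakutani \cite{ek} shows that for every uncountable Polish group both properties are equivalent to the Continuum Hypothesis. Without choice, they depend on the following invariant.

\begin{definition}
\label{lengthdefinition}
Let $\cG$ be a family of Polish groups. A Polish group $H$ has \emph{length at most $n$ over $\cG$} if there are an open neighborhood $U\subset H$ of the unit, sets
$$U=L_0\supset L_1\supset\dots\supset L_n=\{1\},$$
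and for each $i<n$ a group $G_i\in\cG$ and a continuous map $\phi_i\colon L_i\to G_i$, such that $L_{i+1}=\phi_i^{-1}\{1\}$ and $\phi_i(gh)=\phi_i(g)\phi_i(h)$ whenever $g,h,gh\in L_i$. If this holds for no $n$, then $H$ has \emph{infinite length} over $\cG$.
\end{definition}

\begin{theorem}
\label{positivetheorem}
\textnormal{(ZF+DC)} If all groups in $\cG$ are $\gs$-thin, then so is every Polish group of finite length over $\cG$.
\end{theorem}

\noindent The main result says that there are no other implications. Let $W$ denote the choiceless Solovay model derived from an inaccessible cardinal.

\begin{theorem}
\label{maintheorem}
Let $\cG\in W$ be any family of Polish groups. There is a $\gs$-closed forcing extension of $W$ in which ZF+DC holds, $\Delta(G)$ is countably chromatic for every $G\in\cG$, and a Polish group is $\gs$-thin if and only if it has finite length over $\cG$.
\end{theorem}

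\noindent So a family in $W$ is the family of all $\gs$-thin Polish groups of some $\gs$-closed extension exactly when it contains all groups of finite length over itself. Each such family also occurs as the family of all groups $G$ with $\Delta(G)$ countably chromatic.

For many groups we obtain an exact comparison of the hypergraphs themselves. Say that $G$ \emph{dominates} $H$ if $\Delta(H)$ is countably chromatic in every $\gs$-closed extension of $W$ in which $\Delta(G)$ is. In each item below, the right-to-left direction is a direct construction in ZF+DC. The unitary group $U(\ell^2)$ carries the strong operator topology.

\begin{theorem}
\label{dominationtheorem}
Let $G,H$ be Polish groups in $W$.
\begin{enumerate}
\item If $H$ is $S_\infty$ or $U(\ell^2)$, then $G$ dominates $H$ if and only if $H$ is isomorphic to a closed subgroup of $G$.
\item If $G,H$ are Lie groups and the Lie algebra of $H$ is simple, then $G$ dominates $H$ if and only if this algebra embeds in the Lie algebra of $G$.
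\item If $H$ is abelian and some neighborhood of the unit in $G$ has no element of order two, then $G$ dominates $H$ if and only if $H$ has finite length over $\{G\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{introcorollary}
Relative to an inaccessible cardinal, each of the following is consistent with ZF+DC.
\begin{enumerate}
\item For a Polish group $G$, $\Delta(G)$ is countably chromatic if and only if $G$ contains no closed copy of $U(\ell^2)$. In particular, $\Delta(S_\infty)$ is countably chromatic and $\Delta(U(\ell^2))$ is not.
\item For a Polish group $G$, $\Delta(G)$ is countably chromatic if and only if $G$ contains no closed copy of $S_\infty$.
\item For a separable Banach space $X$, $\Delta(X)$ is countably chromatic if and only if $X$ is finite-dimensional.
\item For a locally compact Polish group $G$, $\Delta(G)$ is countably chromatic if and only if $G$ is a Lie group.
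\end{enumerate}
\end{corollary}

\noindent The first item settles Zapletal's test case, and the second is the optimal form of \cite[Theorem 1.1]{z:trans}. One question remains. Finite length is necessary for domination by Theorem~\ref{maintheorem}, but we do not determine whether it is sufficient for all pairs of groups. The difficulty is that a homomorphism may send a hyperedge to a parallelogram with repeated entries. The pair $G=(\mathbb{Z}/2)^\gw$, $H=(\mathbb{Z}/4)^\gw$ is a simple instance.

The paper is organized as follows. Section~\ref{lengthsection} proves Theorem~\ref{positivetheorem} and introduces flats, a local version of cosets. Section~\ref{examplesection} computes lengths. Section~\ref{genericsection} shows that a generic parallelogram of one group can give rise to a parallelogram in another group only through a local homomorphism. Section~\ref{posetsection} defines the coloring poset and proves that these homomorphisms are the only obstruction to amalgamation. The poset is a simplified form of the arity four poset of \cite{z:trans}. Amalgamation over models any three of which are mutually generic comes from \cite[Chapter 13]{lz}; see \cite{z:independence} for a recent account of balanced forcing. Section~\ref{preservationsection} removes the obstruction. There, one point is made generic over infinitely many models at once, so that each homomorphism is evaluated at a finite stage, and the colors used at each stage carry a tag which a Baire category argument allows us to vary.

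Our notation is that of \cite{jech, kechris}. Every Polish group is regarded as a closed subgroup of a fixed universal Polish group and identified with its real code, so a family of groups is a set of reals. Points of Polish spaces are identified with reals too. A partial function on $G$ is a \emph{$\Delta(G)$-coloring} if it is constant on no hyperedge contained in its domain, and $\Delta(G)$ is \emph{countably chromatic} if there is a total coloring with countable range. We often use the fact that each entry of a parallelogram equals $ab^{-1}c$, where $a,b,c$ lists the other three entries in a suitable order.

\section{Groups of finite length}
\label{lengthsection}

This section takes place in ZF+DC. In Definition~\ref{lengthdefinition} one may intersect all sets $L_i$ with a smaller open neighborhood of the unit, so we always assume $U=U^{-1}$. By induction on $i$, the set $L_i$ is then symmetric and relatively closed in $U$, and $L_iL_i\cap U\subset L_i$.

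Call a set $A$ \emph{Sidon} if $|A\cap uA|\leq 1$ for all $u\neq 1$, and call a group \emph{$\gs$-Sidon} if it is a countable union of Sidon sets. The following contains Theorem~\ref{positivetheorem}.

\begin{proposition}
\label{extensionproposition}
In Definition~\ref{lengthdefinition}, if all groups $G_i$ are $\gs$-thin, then so is $H$. If they are all $\gs$-Sidon, then so is $H$.
\end{proposition}

\begin{proof}
We prove the first statement. For the second, read ``Sidon'' for ``thin'' and ``at most one'' for ``finitely many''. We show by downward induction on $i$ that some relative neighborhood of $1$ in $L_i$ is a countable union of thin subsets of $H$. This is enough, since countably many right translates of a neighborhood of $1$ cover $H$. The case $i=n$ is trivial.

For the step, write $L=L_i$, $K=L_{i+1}$, $\phi=\phi_i$ and $G=G_i$. If $G$ is countable then it is discrete, $K$ is open in $L$, and we are done. Otherwise fix an injection $\iota\colon H\to G$ and a map $a\colon G\to\gw$ with thin fibers. Choose a symmetric open neighborhood $O$ of $1$ with $O^2\subset U$, and a map $b\colon K\cap O^2\to\gw$ with thin fibers. The nonempty closed subsets of the Polish space $L\cap O$ have a choice function, so we can select a point $s(g)$ in each nonempty set $\phi^{-1}\{g\}\cap O$. For $x\in L\cap O$ and $g=\phi(x)$, the points $l(x)=xs(g)^{-1}$ and $r(x)=s(g)^{-1}x$ belong to $K\cap O^2$. Give $x$ the color
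$$\big\langle a(g),\ b(l(x)),\ b(r(x)),\ a(\iota(l(x))\,g),\ a(g\,\iota(r(x)))\big\rangle.$$
Fix a color class $A$ and $u\neq 1$. We count the points $x\in A$ with $ux\in A$. If there is such a point, then $u\in L$ and $\phi(ux)=\phi(u)\phi(x)$.

Suppose that $\phi(u)=1$. Then $l(ux)=ul(x)$, so the second entry of the color leaves finitely many values for $l=l(x)$. Given $l$, the points $\iota(l)g$ and $\iota(ul)g$ lie in a prescribed fiber of $a$ and differ by a fixed nontrivial left factor. This leaves finitely many values for $g$, and $x=ls(g)$.

Suppose that $\phi(u)\neq 1$. The first entry leaves finitely many values for $g$. Given $g$, we have $r(ux)=wr(x)$ where $w=s(\phi(u)g)^{-1}us(g)$. If $w\neq 1$, the third entry leaves finitely many values for $r=r(x)$. If $w=1$, the fifth entry does, since $g\iota(r)$ and $\phi(u)g\iota(r)$ lie in a prescribed fiber of $a$. Finally, $x=s(g)r$.
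\end{proof}

\begin{proposition}
\label{deltaproposition}
Suppose that $\Delta(G)$ is countably chromatic. Then so is $\Delta(H)$ in each of the following cases:
\begin{enumerate}
\item $H$ has length at most one over $\{G\}$;
\item $H$ is abelian and has finite length over $\{G\}$, and some neighborhood of the unit in $G$ has no element of order two.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $O$ be a symmetric open neighborhood of $1\in H$ with $O^2\subset U$. In case (1), $\phi_0(xy^{-1})=\phi_0(x)\phi_0(y)^{-1}$ for $x,y\in O$. So $\phi_0\restriction O$ is injective and preserves parallelograms. Pull the coloring back to $O$ and cover $H$ by countably many translates of $O$.

In case (2), the elements of $\phi_i[L_i\cap O]$ commute. After replacing $U$ with $O$, we may therefore take each $G_i$ to be a closed abelian subgroup of $G$. A Sidon set contains no hyperedge, so by Proposition~\ref{extensionproposition} it is enough to show that $G_i$ is $\gs$-Sidon. Write it additively, and partition it into countably many sets $A$ such that $A$ contains no hyperedge and $A-A$ contains no element of order two. For each $x\in A$ there is at most one pair $\{x-u,x+u\}\subset A$ with $u\neq 0$, since two such pairs would form a hyperedge. Assign to $x$ its first basic open neighborhood which misses this pair, if the pair exists, and its first basic open neighborhood otherwise. Split $A$ according to the assignment. The pieces contain no nontrivial three-term progression. If $x\neq y$ and $u\neq 0$, then $\{x,x+u,y,y+u\}$ is a hyperedge or such a progression. Hence the pieces are Sidon.
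\end{proof}

\noindent To exploit infinite length, we need a version of Definition~\ref{lengthdefinition} without a base point. Adding the trivial group to $\cG$ changes nothing, so assume from now on that $\cG$ is nonempty.

\begin{definition}
Let $H$ be a Polish group.
\begin{enumerate}
\item A \emph{flat} is a nonempty set $Y\subset H$ which is a relatively closed subset of some open set $U\subset H$ satisfying $YY^{-1}Y\cap U\subset Y$.
\item A map from a flat to a Polish group is \emph{affine} if it is continuous and sends parallelograms to parallelograms, as ordered quadruples.
\item A \emph{slice} of a flat $Y$ is a nonempty relatively open subset of a fiber of an affine map from a relatively open subset of $Y$ to a group in $\cG$.
\item A flat is \emph{large} if no singleton can be reached from it by passing to a slice finitely many times.
\end{enumerate}
\end{definition}

\noindent Flats are Polish spaces, and topological notions applied to their subsets are understood in the relative sense. Inverses of flats, nonempty open subsets of flats, and nonempty fibers of affine maps are flats. Slices of a large flat are large. In particular its nonempty open subsets are large, and it has no isolated points. The definition of a flat $Y$ immediately gives
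\begin{equation}
\label{openequation}
\{\langle a,b,c\rangle\in Y^3\colon ab^{-1}c\in Y\}\text{ is open in }Y^3.
\end{equation}
Consequently, for $a,b\in Y$ each of the maps $y\mapsto ab^{-1}y$ and $y\mapsto yb^{-1}a$, restricted to those points of $Y$ which it sends into $Y$, is a homeomorphism between open subsets of $Y$.

\begin{proposition}
\label{largeproposition}
If $H$ has infinite length over $\cG$, then $H$ is a large flat.
\end{proposition}

\begin{proof}
Suppose that $H=Y_0\supset\dots\supset Y_n=\{y\}$ are successive slices, obtained from affine maps $f_i$. If $U$ is a small enough open neighborhood of $1$, then for all $i<n$ the map $f_i$ is defined on $Y_i\cap Uy$, and $Y_{i+1}\cap Uy=\{z\in Y_i\cap Uy\colon f_i(z)=f_i(y)\}$. Put $L_i=Y_iy^{-1}\cap U$ and $\phi_i(h)=f_i(hy)f_i(y)^{-1}$. If $g,h,gh\in L_i$, apply $f_i$ to the parallelogram $\langle gy,y,hy,ghy\rangle$ to get $\phi_i(gh)=\phi_i(g)\phi_i(h)$. So $H$ has length at most $n$.
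\end{proof}

\begin{proposition}
\label{fiberproposition}
Let $f$ be an affine map on a flat $Y$, and let $B\subset Y$ be comeager. Some fiber of $f$ has a nonempty open subset $Y'$ such that $B\cap Y'$ is comeager in $Y'$.
\end{proposition}

\begin{proof}
We may assume that $B$ is $G_\delta$. By (\ref{openequation}) there is a nonempty open set $O\subset Y$ with $OO^{-1}O\subset Y$. Fix $b\in O$ and let $K=\{a\in O\colon f(a)=f(b)\}$. For each $a\in K$, the set $\{y\in O\colon ab^{-1}y\in B\}$ is comeager in $O$. By the Kuratowski--Ulam theorem there is $y\in O$ such that $\{a\in K\colon ab^{-1}y\in B\}$ is comeager in $K$. The set
$$Y'=Kb^{-1}y=\{z\in Y\colon f(z)=f(y)\text{ and }zy^{-1}b\in O\}$$
is as required.
\end{proof}

\section{Examples}
\label{examplesection}

A witness to finite length involves only finitely many groups, and the assertions below reduce to projective statements. Since $W$ has the same reals as a model of ZFC, we may use ZFC to verify them.

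\begin{example}
\label{unitaryexample}
Let $H$ be $S_\infty$ or $U(\ell^2)$. If $H$ has finite length over $\cG$, then it is isomorphic to a closed subgroup of a member of $\cG$.
\end{example}

\begin{proof}
We use two known facts. First, $S_\infty$ is topologically simple, and every proper closed normal subgroup of $U(\ell^2)$ consists of scalars. (A nonscalar unitary has a nontrivial commutator with some reflection in a hyperplane. The normal closure of the commutator contains $SU(E)$ for all large enough finite-dimensional subspaces $E$, so it is dense.) Second, every injective continuous homomorphism from $H$ to a Hausdorff group is a topological embedding. This is due to Gaughan \cite{gaughan} for $S_\infty$ and to Stoyanov \cite{stoyanov} for $U(\ell^2)$.

The set $L_0$ contains the pointwise stabilizer $H'$ of finitely many numbers or vectors, and $H'\cong H$. Let $i$ be largest with $H'\subset L_i$. Then $\phi_i\restriction H'$ is a nontrivial continuous homomorphism. By the first fact, it is injective on the stabilizer in $H'$ of one more number or vector, which is again a copy of $H$. By the second fact it embeds this copy into $G_i$. The image is Polish and therefore closed.
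\end{proof}

\begin{example}
\label{lieexample}
Let $G,H$ be Lie groups with Lie algebras $\mathfrak g,\mathfrak h$, where $\mathfrak h$ is simple. If $\mathfrak h$ embeds in $\mathfrak g$, then $H$ has length at most one over $\{G\}$. Otherwise it has infinite length.
\end{example}

\begin{proof}
An embedding of Lie algebras integrates to an injective local homomorphism. Conversely, given a witness to finite length, let $i$ be largest such that $L_i$ is a neighborhood of $1$ in $H$. The continuous local homomorphism $\phi_i$ is smooth near $1$. Its differential is nonzero since $L_{i+1}$ is not a neighborhood of $1$, and so it is injective by simplicity.
\end{proof}

\begin{example}
\label{banachexample}
An infinite-dimensional separable Banach space has infinite length over $\{\mathbb{R}^m\colon m\in\gw\}$.
\end{example}

\begin{proof}
A continuous locally additive map from a ball around $0$ in a Banach space to $\mathbb{R}^m$ agrees near $0$ with a bounded linear map. By induction, each $L_i$ contains a ball in a closed subspace of finite codimension, so $L_i\neq\{0\}$.
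\end{proof}

\begin{example}
\label{nssexample}
A locally compact Polish group of finite length over the family of Lie groups is a Lie group.
\end{example}

\begin{proof}
Shrink $U$ so that no set $\phi_i[L_i]$ contains a nontrivial subgroup of $G_i$. By induction, a subgroup contained in $U$ is contained in every $L_i$, so it is trivial. A locally compact group without small subgroups is a Lie group by the Gleason--Yamabe theorem \cite{mz}.
\end{proof}

\section{Generic parallelograms}
\label{genericsection}

Let $\kappa$ be inaccessible in a ground model $V$ of ZFC. From now on we work in the derived Solovay model $W$. A \emph{small model} is a model $V[K]$, where $K\in W$ is generic over $V$ for a poset of size less than $\kappa$. An object is \emph{definable from} a small model $M$ if it is definable in $W$ from parameters in $M$, with a predicate for $V$ allowed. A point of a Polish space coded in $M$ is \emph{generic over $M$} if it lies in all open dense sets coded in $M$. Continuous open maps coded in $M$ preserve genericity. We use the following standard facts; see \cite[Chapter 26]{jech} and \cite{lz}.

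\begin{itemize}
\item[(S1)] DC holds, $\kappa=\gw_1$, all subsets of Polish spaces have the Baire property, and every set is definable from some small model. A small model $M$ has countably many reals, and its posets of size less than $\kappa$ have generic filters over it. If $z$ is a real then $M[z]$ is small. Any hereditarily countable set is hereditarily countable in some small model $M'\supset M$ satisfying CH.
\item[(S2)] If a subset of an element of $M$ is definable from $M$, then it belongs to $M$.
\item[(S3)] If a point generic over $M$ has a property definable from $M$, then so do all points generic over $M$ in some basic neighborhood of it.
\item[(S4)] If some hereditarily countable set has a property definable from $M$, then for all large enough $\lambda<\kappa$, every $\coll(\gw,\lambda)$-extension of $M$ contains such a set.
\end{itemize}

For a subgroup $A$ of a group $G$, the \emph{$A$-class} of $g\in G$ is $[g]_A=AgA\cup Ag^{-1}A$. These classes partition $G$, and $A$ is one of them. If two entries of a parallelogram lie in $A$, then the other two lie in the same $A$-class. For a model $N$ we write $[g]_N$ for $[g]_{G\cap N}$.

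\begin{proposition}
\label{productproposition}
Let $N\subset N'$ be small models, and let $K$ be generic over $N'$ for a poset in $N$.
\begin{enumerate}
\item Every real in $N[K]\cap N'$ belongs to $N$.
\item If $G\in N$ is a Polish group, $g,g'\in G\cap N[K]$ and $g'\in[g]_{N'}$, then $g'\in[g]_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a closed set coded in $N[K]$, in a Polish space coded in $N$. We claim that if $F$ contains a point $z\in N'$, then it contains a point of $N$. Take a name $\dot F\in N$ and a condition $r\in K$ forcing $z\in\dot F$ over $N'$. Let $F'$ be the complement of the union of those basic open sets which some extension of $r$ forces to be disjoint from $\dot F$. Then $F'$ is coded in $N$ and $z\in F'\subset F$. By absoluteness $F'$ has a point in $N$.

For (1) apply the claim to a singleton. For (2) apply it to the set $\{\langle a,b\rangle\in G^2\colon g'=agb\text{ or }g'=ag^{-1}b\}$.
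\end{proof}

\begin{definition}
Let a flat $Y$ and a Polish group $G$ be coded in a small model $M$, and let $x\in Y$. A point of $G$ is an \emph{affine value of $x$ over $M,Y$} if it equals $f(x)$ or $f(x)^{-1}$ for some affine map $f$, coded in $M$, from an open neighborhood of $x$ in $Y$ to $G$.
\end{definition}

\noindent The notion does not change if $Y$ is replaced by an open neighborhood of $x$ in $Y$ coded in $M$. By (\ref{openequation}), the projection to any three coordinates maps the space of parallelograms in $Y$ homeomorphically onto an open subset of $Y^3$. So a parallelogram is generic in this space just in case some, or equivalently any, three of its entries are mutually generic points of $Y$. The next proposition is a local Baire category form of the classical solution of Pexider's equation.

\begin{proposition}
\label{pexiderproposition}
Let a flat $Y$ and a Polish group $G$ be coded in a small model $M$, and let $\langle x_i\colon i<4\rangle$ be a parallelogram in $Y$ generic over $M$. If points $g_i\in G\cap M[x_i]$ form a parallelogram in some order, then each $g_i$ is an affine value of $x_i$ over $M,Y$.
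\end{proposition}

\begin{proof}
The Klein four-group permutes the coordinates transitively and preserves parallelograms, so it is enough to treat $g_0$. The entries of a parallelogram split into two pairs with equal right quotients, $x_0x_1^{-1}=x_3x_2^{-1}$, and in a different way into two pairs with equal left quotients, $x_0^{-1}x_3=x_1^{-1}x_2$. Four indices can be split into pairs in only three ways, so some splitting serves both for the points $x_i$ and for the points $g_i$. Inverting all entries exchanges left and right quotients. We may invert all $g_i$ without affecting the conclusion. We may also invert $Y$ and all $x_i$, because $y\mapsto f(y^{-1})^{-1}$ is affine whenever $f$ is. After such inversions and a renumbering which fixes the index $0$, we have a generic parallelogram $\langle x_i\colon i<4\rangle$ and a sign $\varepsilon$ with $g_0g_1^{-1}=(g_3g_2^{-1})^{\varepsilon}$.

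Let $C\subset Y$ be the comeager set of points generic over $M$. Evaluating Cohen names for the points $g_i$ gives continuous maps $f_i\colon C\to G$, definable from $M$, with $f_i(x_i)=g_i$. By (S3) there are open neighborhoods $O_i\subset Y$ of the points $x_i$ such that
\begin{equation}
\label{pexiderequation}
f_0(y_0)f_1(y_1)^{-1}=(f_3(y_3)f_2(y_2)^{-1})^{\varepsilon}
\end{equation}
for every generic parallelogram in $\prod_iO_i$. By (\ref{openequation}), there are open neighborhoods $O_i'\subset O_i$ of $x_i$ for $i<3$ such that $O_1'(O_0')^{-1}O_0'\subset O_1$ and $O_0'(O_1')^{-1}O_2'\subset O_3$.

Let $y,y'\in C\cap O_0'$ be arbitrary and put $v=y^{-1}y'$. Take $\langle y_1,y_2\rangle\in O_1'\times O_2'$ generic over $M[y,y']$, and let $y_3=yy_1^{-1}y_2$. Right multiplication by $v$ is an open embedding of $O_1'$ into $Y$, so $\langle y_1v,y_2\rangle$ is generic over $M[y,y']$ as well. Thus $\langle y,y_1,y_2,y_3\rangle$ and $\langle y',y_1v,y_2,y_3\rangle$ are both parallelograms in $\prod_iO_i$ generic over $M$. Comparing the two instances of (\ref{pexiderequation}) gives
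$$f_0(y)^{-1}f_0(y')=f_1(y_1)^{-1}f_1(y_1v).$$
This holds for comeagerly many $y_1\in O_1'$, so the left side depends only on $v$. In other words, $f_0$ preserves all parallelograms with entries in $C\cap O_0'$.

Let $O$ be a basic neighborhood of $x_0$ in $Y$ with $OO^{-1}O\subset O_0'$. Suppose that points $z_k\in C\cap O$ converge to $z\in O$, and fix $b\in C\cap O$. By the Baire category theorem there is $a\in C\cap O$ such that $ab^{-1}z$ and all $ab^{-1}z_k$ belong to $C$. Then $f_0(z_k)=f_0(b)f_0(a)^{-1}f_0(ab^{-1}z_k)$ converges, by continuity of $f_0$ at $ab^{-1}z$. It follows that $f_0\restriction C\cap O$ extends to a continuous map $f\colon O\to G$. Parallelograms with entries in $C$ are dense among those in $O$, so $f$ is affine. It is coded in $M$ by (S2), and $f(x_0)=g_0$.
\end{proof}

\noindent To refute thinness we need infinitely many pairs with a common quotient. We also attach a tag in $\gw^\gw$ to each point. Let $I=\gw\times 2$, and call the sets $\{i\}\times 2$ its \emph{rungs}.

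\begin{proposition}
\label{ladderproposition}
Let $Y$ be a flat without isolated points coded in a small model $M$, and let $s\in\gw^n$. There are points $x_\ga\in Y$ and $t_\ga\in\gw^\gw$ with $s\subset t_\ga$, for $\ga\in I$, such that
\begin{enumerate}
\item the points $x_\ga$ are distinct, and $x_{i1}x_{i0}^{-1}$ does not depend on $i\in\gw$;
\item any three of the pairs $\langle x_\ga,t_\ga\rangle$ are mutually generic points of $Y\times\gw^\gw$ over $M$;
\item for each $k\geq n$, no four of the numbers $t_\ga(k)$ are equal;
\item if $G\in M$ is a Polish group, $S\subset I$ has size four, and points $g_\ga\in (G\cap M[x_\ga,t_\ga])\setminus M$ for $\ga\in S$ form a parallelogram in some order, then each $g_\ga$ is an affine value of $x_\ga$ over $M,Y$.
\end{enumerate}
\end{proposition}

\noindent We call such a system a \emph{ladder} for $M,Y,s$.

\begin{proof}
Let $\Lambda\subset Y^I$ be the closed set of all sequences in which $x_{i1}x_{i0}^{-1}$ does not depend on $i$. For finite nonempty $F\subset\gw$ define $\Lambda_F\subset Y^{F\times 2}$ in the same way. The projection $\Lambda\to\Lambda_F$ is onto, as a rung can be repeated. If $S\subset F\times 2$ consists of one rung and one index from each other rung, then by (\ref{openequation}) the projection $\Lambda_F\to Y^S$ is a homeomorphism onto an open set. It follows that $\Lambda\to Y^S$ is open for every finite $S\subset I$ containing at most one rung.

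Let $\vec x\in\Lambda$ be generic over $M$ and put $N=M[\vec x]$. The points $x_\ga$ for $\ga\in S$ are mutually generic over $M$ whenever $S$ is finite and contains at most one rung. This gives (1). It also shows that $\langle x_{i1},x_{i0},x_{j0},x_{j1}\rangle$ is a generic parallelogram for $i\neq j$.

Let $Q$ be the poset of finite partial functions from $I\times(\gw\setminus n)$ to $\gw$ which take no value four times in a single column $I\times\{k\}$. Force with it over $N$, and let $t_\ga$ be $s$ followed by row $\ga$ of the generic function. Then (3) holds. For finite $S\subset I$, call a condition \emph{$S$-full} if for some $l$ it is defined on all of $S\times[n,l)$ and nowhere in the columns $k\geq l$. Such conditions are dense, since gaps can be filled with fresh values. If $|S|\leq 3$, the rows in $S$ of an $S$-full condition can be prolonged arbitrarily. So any three tags are mutually Cohen generic over $N$, and (2) follows.

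For (4), fix $\gb\in S$ and put $S'=S\setminus\{\gb\}$. We claim that every subset of $\gw$ in $N[t_\gb]\cap N[t_\ga\colon\ga\in S']$ belongs to $N$. Suppose that an $S$-full condition $r$ forces $\eta=\rho$, where the name $\eta$ depends only on row $\gb$ and $\rho$ only on the rows in $S'$. If row $\gb$ of $r$ fails to decide some statement $m\in\eta$, then it has two prolongations, of the same length $l'$, which decide it in opposite ways. Prolong the three rows in $S'$ to length $l'$ using distinct values, and then further so as to decide $m\in\rho$. The result is compatible in $Q$ with both prolongations of row $\gb$, a contradiction. So $r$ decides all of $\eta$, and the claim follows.

The point $g_\gb$ is a word in the other three points, so it belongs to $N$ by the claim. By Proposition~\ref{productproposition}(1) it belongs to $M[x_\gb]$. This holds for every $\gb\in S$. If $S$ contained at most one rung, mutual genericity would now give $g_\gb\in M$. So $S$ is a union of two rungs, and Proposition~\ref{pexiderproposition} applies.
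\end{proof}

\section{The coloring poset}
\label{posetsection}

Fix a family $\cG\in W$. The set of colors is $\gw\times\gw$. As in \cite{z:redundant}, let $\cI$ be the ideal of its subsets with all vertical sections finite. The set $D=\gw\times\{0\}$ belongs to $\cI$. In $V$, fix a partition of $D$ into infinite sets $D_{kl}$ for $k,l\in\gw$, together with bijections $\pi_{kl}\colon\gw\to D_{kl}$.

\subsection{Construction}

\begin{definition}
For a Polish group $G$, let $P_G$ be the set of all $\Delta(G)$-colorings $p\colon A\to\gw\times\gw$ where $A$ is a countable subgroup of $G$. Put $q\leq p$ if $p\subset q$ and for every $\dom(p)$-class $C\subset\dom(q)\setminus\dom(p)$, the map $q\restriction C$ is injective and its range is in $\cI$.

The poset $P$ consists of all functions $p$ on countable sets $\supp(p)\subset\cG$ with values $p_G\in P_G$. Put $q\leq p$ if $\supp(p)\subset\supp(q)$ and $q_G\leq p_G$ for all $G\in\supp(p)$.
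\end{definition}

\noindent The requirement on classes is the ``tight'' clause of \cite{z:trans}. The ``slick'' clause used there is not needed.

\begin{proposition}
\label{posetproposition}
Let $G$ be a Polish group.
\begin{enumerate}
\item The relation $\leq$ on $P_G$ is transitive, and the union of a countable descending chain is a lower bound of the chain.
\item Let $p\in P_G$ and let $B\supset\dom(p)$ be a countable subgroup. Every extension of $p$ by an injection of $B\setminus\dom(p)$ into $D$ is a condition below $p$.
\item Let $M$ be a small model of CH containing $G$, and let $A\subset G$ be a subgroup which is countable in $M$. There is a map $e\colon(G\cap M)\setminus A\to\gw$ in $M$ such that for every $p\in P_G$ with domain $A$ and all $k,l$, the function $p\cup(\pi_{kl}\circ e)$ is a condition below $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $A\subset B$ are subgroups, then every $A$-class is contained either in $B$ or in a single $B$-class disjoint from $B$. Both parts of (1) follow. For (2), note that a hyperedge which is not contained in the subgroup $\dom(p)$ has at least two points outside it.

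For (3), in $M$ write $G\cap M$ as a continuous increasing union of countable subgroups $A_\xi$ for $\xi<\gw_1^M$, with $A_0=A$. Let $e$ be injective on each set $A_{\xi+1}\setminus A_\xi$. By transfinite induction using (1) and (2), the restrictions of $p\cup(\pi_{kl}\circ e)$ to the groups $A_\xi$ form a descending chain. This chain is countable in $W$, so (1) applies once more.
\end{proof}

\begin{corollary}
\label{posetcorollary}
The poset $P$ is $\gs$-closed, so it preserves DC and adds no reals. It forces $\Delta(G)$ to be countably chromatic for every $G\in\cG$.
\end{corollary}

\subsection{The amalgamation proof}

Let $M$ be a small model from which $\cG$ is definable, so that $\cG\cap M\in M$ by (S2). A condition $c\in P\cap M$ is \emph{total over $M$} if $\supp(c)=\cG\cap M$ and $\dom(c_G)=G\cap M$ for all $G\in\cG\cap M$.

\begin{definition}
Let $c$ be total over $M$, let $Y$ be a flat coded in $M$, and let $n\in\gw$. A condition $p\leq c$ is \emph{tagged by} $\langle x,t\rangle\in Y\times\gw^\gw$, relative to $M,Y,c,n$, if for every $G\in\cG\cap M$,
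\begin{itemize}
\item[(T1)] $G\cap M[x,t]\subset\dom(p_G)$, and $p_G$ maps $\dom(p_G)\setminus M$ into $D$;
\item[(T2)] if $g\in G\setminus M$ is an affine value of $x$ over $M,Y$, then $p_G(g)\in D_{k\,t(k)}$ for some $k\geq n$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{amalgamationproposition}
Let $c$ be total over $M$, and let $\vec x,\vec t$ be a ladder for $M,Y,s$, where $s\in\gw^n$. Let $\lambda<\kappa$, and let $\langle K_\ga\colon\ga\in I\rangle$ be generic over $M[\vec x,\vec t\,]$ for the finite support product of copies of $\coll(\gw,\lambda)$. Suppose that for each $\ga\in I$, the model $M_\ga=M[x_\ga,t_\ga][K_\ga]$ contains conditions $q_\ga\leq p_\ga\leq c$ such that $p_\ga$ is tagged by $\langle x_\ga,t_\ga\rangle$ relative to $M,Y,c,n$. Then the conditions $q_\ga$ for $\ga\in I$ have a common lower bound.
\end{proposition}

\begin{proof}
By Proposition~\ref{ladderproposition}(2) and the product forcing theorem, any three of the models $M_\ga$ are mutually generic extensions of $M$. Put $N_\gb=M[\vec x,\vec t\,][K_\ga\colon\ga\neq\gb]$. This model contains $M[x_\gb,t_\gb]$ and all $M_\ga$ with $\ga\neq\gb$, and $K_\gb$ is generic over it. By Proposition~\ref{productproposition}(1),
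\begin{equation}
\label{intersectionequation}
\text{every real in }M_\gb\cap N_\gb\text{ belongs to }M[x_\gb,t_\gb].
\end{equation}
A group outside $M$ lies in the support of at most one $q_\ga$. So it is enough to find a lower bound in a single coordinate $G\in\cG\cap M$, and we drop the subscript $G$. Write $A=G\cap M$, $A_\ga=\dom(q_\ga)$ and $X=\bigcup_\ga A_\ga$. The sets $A_\ga\setminus A$ are pairwise disjoint, so $d=\bigcup_\ga q_\ga$ is a function on $X$.

\medskip
\noindent\textbf{Step 1.} \emph{If $C$ is an $A_\ga$-class other than $A_\ga$, then $d\restriction C\cap X$ is injective with range in $\cI$.}

Let $g,g'\in C\cap X$, say $g\in A_\gb\setminus A$ and $g'\in A_\gamma\setminus A$ with $\gb,\gamma\neq\ga$. The point $g'$ lies in the model generated by $M_\ga$ and $M_\gb$. If $\gamma\neq\gb$, mutual genericity of the three models gives $g'\in M$, which is false. So $\gamma=\gb$, and Proposition~\ref{productproposition}(2) with $N=M$ and $N'=M_\ga$ gives $g'\in[g]_A$. Thus $C\cap X$ is contained in one $A$-class inside $A_\gb\setminus A$, and the assertion follows from $q_\gb\leq c$.

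\medskip
\noindent\textbf{Step 2.} \emph{The function $d$ is a $\Delta(G)$-coloring.}

Suppose that $E\subset X$ is a monochromatic hyperedge. No group $A_\ga$ contains three points of $E$, since it would then contain all four, and $q_\ga$ is a coloring. No group $A_\ga$ contains exactly two, since the other two would lie in one $A_\ga$-class, against Step 1. Hence $E=\{g_\ga\colon\ga\in S\}$ where $|S|=4$ and $g_\ga\in A_\ga\setminus A$. Each $g_\gb$ is a word in the other three points, so $g_\gb\in M[x_\gb,t_\gb]$ by (\ref{intersectionequation}). By Proposition~\ref{ladderproposition}(4), each $g_\gb$ is an affine value of $x_\gb$. By (T2) the common color lies in a set $D_{kl}$ with $k\geq n$, and $t_\gb(k)=l$ for all four indices $\gb\in S$. This contradicts Proposition~\ref{ladderproposition}(3).

\medskip
Let $B$ be the countable group generated by $X$. For $z\in B$ put
$$Z_\gb(z)=(A_\gb\setminus A)\cap[z]_{N_\gb}\qquad\text{and}\qquad F(z)=\bigcup_{\gb\in I}d[Z_\gb(z)].$$

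\noindent\textbf{Step 3.} \emph{For every $z\in B$, the set $F(z)$ belongs to $\cI$.}

By Proposition~\ref{productproposition}(2), the set $Z_\gb(z)$ is contained in one $(G\cap M[x_\gb,t_\gb])$-class. By (T1) it is therefore contained in one $\dom(p_\gb)$-class. If that class is $\dom(p_\gb)$ itself, then $d[Z_\gb(z)]\subset D$ by (T1). Otherwise $d[Z_\gb(z)]\in\cI$ because $q_\gb\leq p_\gb$. Moreover, $z$ is a product of finitely many points of $X$, so $z\in N_\gb$ for all but finitely many $\gb$. For these $\gb$ we get $Z_\gb(z)\subset M[x_\gb,t_\gb]$ from (\ref{intersectionequation}), and hence $d[Z_\gb(z)]\subset D$. So $F(z)$ is covered by $D$ and finitely many other sets in $\cI$.

\medskip
\noindent\textbf{Step 4.} \emph{The lower bound.}

List $B\setminus X$ as $z_0,z_1,\dots$ without repetition. By Step 3 we can extend $d$ to a function $r$ on $B$ with $r(z_m)\in(\{m\}\times\gw)\setminus F(z_m)$. On $B\setminus X$, this function is injective with range in $\cI$.

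A hyperedge inside $X$, or with two points in $B\setminus X$, is not monochromatic. Consider a hyperedge with one point $z\in B\setminus X$ and three points in $X$. The three do not lie in a single group $A_\ga$, so at least two of the sets $A_\ga\setminus A$ contain some of them. One of these sets, say $A_\gb\setminus A$, then contains exactly one of them, say $g$. The other two lie in $N_\gb$, so $g\in Z_\gb(z)$ and $r(z)\neq r(g)$. Thus $r\in P_G$.

To see that $r\leq q_\ga$, let $C\subset B\setminus A_\ga$ be an $A_\ga$-class. On each of $C\cap X$ and $C\setminus X$, the function $r$ is injective with range in $\cI$. Let $g\in C\cap X$ and $z\in C\setminus X$. Then $g\in A_\gb\setminus A$ for some $\gb\neq\ga$. Since $A_\ga\subset N_\gb$, we have $g\in Z_\gb(z)$, and again $r(z)\neq r(g)$.
\end{proof}

\section{The preservation theorem}
\label{preservationsection}

It remains to produce tagged conditions. This is where infinite length is used.

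\begin{proposition}
\label{chainproposition}
Let $H$ have infinite length over $\cG$, and let $M_0$ be a small model containing $H$. There are small models $M_0\subset M_1\subset\cdots$, large flats $Y_n\subset H$ coded in $M_n$, and a point $x\in\bigcap_nY_n$ such that for every $n$,
\begin{enumerate}
\item in $M_{n+1}$, CH holds and the set of reals of $M_n$ is countable;
\item $x$ is a generic point of $Y_n$ over $M_n$;
\item every affine value of $x$ over $M_n,Y_n$ in a group from $\cG\cap M_n$ belongs to $\bigcup_kM_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a complete metric on $H$. We use DC to build the models and a decreasing sequence of large flats, starting with $Y_0=H$, which is large by Proposition~\ref{largeproposition}. We maintain that the set
$$B_n=\{y\in Y_n\colon\text{for all }m\leq n,\ y\text{ is a generic point of }Y_m\text{ over }M_m\}$$
is comeager in $Y_n$. Once $M_m$ and $Y_m$ are chosen, they give rise to countably many \emph{tasks}. These are the open dense subsets of $Y_m$ coded in $M_m$, and the affine maps coded in $M_m$ from open subsets of $Y_m$ to groups in $\cG\cap M_m$. By bookkeeping we handle one task at each step, so that each task arising from $M_m$ is handled at some step $n\geq m$.

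At step $n$ we first choose a slice $Y'$ of $Y_n$ in which $B_n\cap Y'$ is comeager. If the task is an open dense set $O\subset Y_m$, let $Y'=Y_n\cap O$; this set contains $B_n$. If the task is an affine map $f$ whose domain misses $Y_n$, let $Y'=Y_n$. If the domain meets $Y_n$, apply Proposition~\ref{fiberproposition} to the flat $Y_n\cap\dom(f)$ to get a slice $Y'$ on which $f$ is constant. Next let $Y_{n+1}$ be a nonempty open subset of $Y'$, of diameter less than $2^{-n}$, whose closure in $H$ is contained in $Y'$. This is possible because flats are locally closed. The flat $Y_{n+1}$ is large. By (S1) choose $M_{n+1}\supset M_n$ satisfying (1) in which $Y_{n+1}$ is coded. Then $B_{n+1}$ is comeager in $Y_{n+1}$.

The intersection of the flats $Y_n$ contains exactly one point $x$. The tasks of the first kind ensure (2). If an affine map $f$ with $x\in\dom(f)$ was handled at step $k$, then $f(x)$ is its constant value on $Y_{k+1}$, and this belongs to $M_{k+1}$ by (S2). So (3) holds.
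\end{proof}

\begin{theorem}
\label{preservationtheorem}
Let $H$ have infinite length over $\cG$. In the $P$-extension of $W$, every function from $H$ to $\gw$ has a fiber which is not thin.
\end{theorem}

\begin{proof}
Let $p_*\in P$ force that $\tau$ is a function from $H$ to $\gw$. Choose a small model $M_0$ of CH which contains $H$, from which $\cG$ and $\tau$ are definable, and in which $p_*$ is hereditarily countable. Take $M_n$, $Y_n$ and $x$ from Proposition~\ref{chainproposition}.

By Proposition~\ref{posetproposition}(3) and choice in $M_0$, there is a condition $c_0\leq p_*$ total over $M_0$. Here and below, a group entering the support starts from the trivial subgroup, whose only element gets the color $\langle 0,0\rangle$. For each $k$, choose in $M_{k+1}$ a family of maps $e_{kG}$ for $G\in\cG\cap M_{k+1}$ as in Proposition~\ref{posetproposition}(3). Use the subgroup $A=G\cap M_k$ if $G\in M_k$, and the trivial subgroup otherwise. For $t\in\gw^\gw$, define a descending sequence of conditions as follows: $c_0^t=c_0$, and $c^t_{k+1}$ extends $c^t_k$ by the maps $\pi_{k\,t(k)}\circ e_{kG}$. The condition $c^t_n$ depends only on $t\restriction n$, belongs to $M_n$, and is total over $M_n$.

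Let $c^t$ be the coordinatewise union of this sequence. A \emph{completion} of $c^t$ is a condition obtained by extending each $c^t_G$ to the countable group $G\cap\bigcup_kM_k[x,t]$, by an injection of the new points into $D$. By Proposition~\ref{posetproposition}, completions exist and lie below every $c^t_n$. We claim that for every $n$, each completion is tagged by $\langle x,t\rangle$ relative to $M_n,Y_n,c^t_n,n$. Clause (T1) is clear. For (T2), by Proposition~\ref{chainproposition}(3) an affine value outside $M_n$ lies in $M_{k+1}\setminus M_k$ for some $k\geq n$, and so its color is in $D_{k\,t(k)}$.

For $j\in\gw$, let $T_j$ be the set of all $t\in\gw^\gw$ such that some condition below some completion of $c^t$ forces $\tau(\check x)=j$. These sets cover $\gw^\gw$ and have the Baire property. So there are $j,n\in\gw$ and $s\in\gw^n$ such that $T_j$ is comeager in $\{t\colon s\subset t\}$. Put $M=M_n$, and let $c$ be the common value of $c^t_n$ for $t\supset s$. Consider the statement
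\begin{quote}
$\psi(y,t)$: there are conditions $q\leq p\leq c$ such that $p$ is tagged by $\langle y,t\rangle$ relative to $M,Y_n,c,n$, and $q\Vdash\tau(\check y)=j$.
\end{quote}
It does not mention the models $M_k$ for $k>n$, and it is definable from $M$. We know that $\psi(x,t)$ holds for comeagerly many $t\supset s$, and that $x$ is a generic point of $Y_n$ over $M$. By (S3) there is a basic neighborhood $Y\subset Y_n$ of $x$ such that for every $y\in Y$ generic over $M$, $\psi(y,t)$ holds for comeagerly many $t\supset s$. By (S3) applied to $\lnot\psi$ over $M[y]$, it then holds for every $t\supset s$ generic over $M[y]$.

The flat $Y$ is large, so it has no isolated points. Let $\langle x_\ga,t_\ga\colon\ga\in I\rangle$ be a ladder for $M,Y,s$. Then $\psi(x_\ga,t_\ga)$ holds for every $\ga$. By (S4) and the regularity of $\kappa$, there is one $\lambda<\kappa$ such that for each $\ga$, every $\coll(\gw,\lambda)$-extension of $M[x_\ga,t_\ga]$ contains witnesses to $\psi(x_\ga,t_\ga)$. Choose filters $K_\ga$ as in Proposition~\ref{amalgamationproposition}, and witnesses $q_\ga\leq p_\ga$ in $M[x_\ga,t_\ga][K_\ga]$. By that proposition the conditions $q_\ga$ have a common lower bound. It is stronger than $p_*$, and it forces all points $x_\ga$ into the fiber $A=\tau^{-1}\{j\}$. The element $u=x_{i1}x_{i0}^{-1}\neq 1$ does not depend on $i$, and $A\cap uA$ is forced to contain the infinitely many points $x_{i1}$.
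\end{proof}

We can now derive the results stated in the introduction. For Theorem~\ref{maintheorem}, pass to the $P$-extension of $W$. By Corollary~\ref{posetcorollary} it satisfies ZF+DC and contains the required colorings. It has no new reals, so its Polish groups and their lengths over $\cG$ are those of $W$. The groups of finite length are $\gs$-thin by Proposition~\ref{extensionproposition}, and the others are not by Theorem~\ref{preservationtheorem}.

For Theorem~\ref{dominationtheorem}, suppose that $G$ dominates $H$. Theorem~\ref{maintheorem} for $\cG=\{G\}$ shows that $H$ has finite length over $\{G\}$. Together with Examples~\ref{unitaryexample} and~\ref{lieexample}, this gives the three left-to-right implications. The converse implications follow from Proposition~\ref{deltaproposition} and Example~\ref{lieexample}.

For Corollary~\ref{introcorollary}, apply Theorem~\ref{maintheorem} to four families: the groups with no closed copy of $U(\ell^2)$, the groups with no closed copy of $S_\infty$, the groups $\mathbb{R}^m$, and the Lie groups. Since colorings restrict to subgroups, the four items follow from Examples~\ref{unitaryexample}, \ref{banachexample} and~\ref{nssexample}.

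\end{document}
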